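# Complete graphical criteria for recoverability when nonresponse affects later nonresponse

Claude

*Autonomous unpublished manuscript*

## Abstract

Missingness directed acyclic graphs (m-DAGs) are used to decide whether a distribution or an average causal effect (ACE) can be recovered from incomplete data. In longitudinal studies, nonresponse on one occasion usually affects nonresponse on later ones. For m-DAGs with such arrows between missingness indicators, it has been an open problem to characterise when the joint distribution of the substantive variables (the target law) is recoverable. We solve this problem for a class of m-DAGs that describes studies conducted in waves, leaving the target law unrestricted and allowing unmeasured causes of missingness. We show that the distribution of a set of variables is recoverable if and only if none of them lies downstream of a cycle in a simple derived graph, and we give the weights that recover it. Self-censoring and the criss-cross structure are the cycles of length one and two. Outside this class, we find a three-variable m-DAG whose target law is recoverable but is given by no formula of the probability calculus, so no algorithm that returns such formulas can be complete. Finally, when positivity is assumed only for complete cases, as in the original definition of recoverability, we characterise recoverability of the target law for arbitrary arrows and unmeasured common causes among the indicators.

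## 1 Introduction

An m-DAG adds a missingness indicator for each incomplete variable to a causal diagram (Mohan et al., 2013). Moreno-Betancur et al. (2018) proposed ten canonical m-DAGs for point-exposure studies, and Zhang et al. (2023) examined recoverability of the ACE in them under effect modification. The derivations of Zhang et al. proceed graph by graph and exclude unmeasured common causes of the indicators. These authors also note that automated identification methods are not complete. An analyst needs a rule that gives a definite answer for the graph at hand.

Such a rule exists for the *full law*, which is the joint distribution of the substantive variables and the indicators (Nabi et al., 2020). In the absence of unmeasured causes, it is recoverable exactly when there is no self-censoring arrow $V_i\to M_i$ and no *colluder* $V_i\to M_j\leftarrow M_i$. However, a colluder appears as soon as later nonresponse depends both on an earlier measurement and on whether that measurement was provided. The target law, which is all that the ACE requires, may still be recoverable in this case.

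For the target law, sufficient conditions and algorithms have been developed by Mohan and Pearl (2014), Shpitser et al. (2015), Tian (2017), Bhattacharya et al. (2019) and Guo and Nabi (2026). The main known obstructions are self-censoring, the criss-cross structure (Nabi and Bhattacharya, 2023), and extensions of these along confounded paths (Karvanen, 2026). Closing the gap is listed as an open problem by Nabi et al. (2022) and Karvanen (2026).

Our aims are (1) to close this gap for studies conducted in waves, (2) to determine whether formula-based algorithms could close it in general, and (3) to close it for all configurations of the indicators under the original, weaker positivity assumption. Section 2 introduces an example, Section 3 states the results and Section 4 applies them. Section 5 discusses the findings and what remains open. Proofs are in the Appendix.

## 2 Motivating example

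Consider a hypothetical cohort in which a confounder $Z$, an exposure $X$ and an outcome $Y$ are collected on three successive occasions, and all three are incomplete. Table 1 lists four m-DAGs for this study, none with unmeasured causes. The arrow $Y\to M_Z$ could arise if the baseline data were retrieved after the outcome had occurred.

Every graph contains the colluder $Z\to M_X\leftarrow M_Z$, so the full law is never recoverable. No graph contains self-censoring or a criss-cross. Nevertheless, the four graphs behave differently.

**Table 1.** Four m-DAGs, and recoverability of the target law under the two positivity assumptions of Section 3.1.

| m-DAG | Arrows between indicators | Other arrows into indicators | Full positivity | Complete-case positivity |
|---|---|---|---|---|
| I | $M_Z\to M_X\to M_Y$, $M_Z\to M_Y$ | $Z\to M_X$, $X\to M_Y$ | Yes | Yes |
| II | As in I | $Y\to M_Z$, $Z\to M_X$, $Y\to M_X$ | Yes | No |
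| III | As in I | $Z\to M_X$, $X\to M_Y$, $Y\to M_Z$ | No | No |
| IV | $M_Z\to M_X\to M_Y$ | As in III | Yes, but by no formula | No |

## 3 Recoverability in m-DAGs with arrows between indicators

### 3.1 Notation, definitions and assumptions

The substantive variables consist of incomplete variables $V=(V_1,\dots,V_K)$ and complete variables $C$. They are categorical, with any number of levels, and their joint distribution is unrestricted. The indicator $M_j$ equals 1 when $V_j$ is missing, and $R_j=1-M_j$.

The parents of an indicator may be substantive variables, other indicators and unmeasured variables. The unmeasured variables are independent of each other and of $(V,C)$. We write $M_i\leftrightarrow M_j$ when two indicators share an unmeasured parent. Indicators do not cause substantive variables.

A quantity is *recoverable* if, whatever the numbers of levels, any two models that are compatible with the m-DAG and have the same observed distribution give it the same value. Two positivity assumptions are in use.

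- *Full positivity:* $P(v,c,m)>0$ for all values. This is the usual assumption in the recent literature.
- *Complete-case positivity:* $P(v,c,M=0)>0$ for all $v,c$. This is the assumption of Mohan et al. (2013) and Zhang et al. (2023). It permits permanent dropout.

For a binary exposure $X$, a numerical outcome $Y$ and confounders $Z$, we take ${\rm E}(Y\mid do(x))=\sum_z {\rm E}(Y\mid x,z)P(z)$. The ACE is the difference between the two values of this mean.

**Definition 1 (Waves).** A division into *waves* is an ordered partition $T_1,\dots,T_n$ of the indicators in which no arrow points to an earlier wave. The graph is a *wave m-DAG* if, for this division,

- (W1) each indicator has an arrow to every indicator in every later wave, and
- (W2) each wave with more than one indicator has an unmeasured cause common to all its members.

Arrows within waves, further unmeasured causes and arrows from substantive variables are arbitrary.

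Conditions (W1) and (W2) require arrows to be present. They therefore describe an analyst who is unwilling to assume that different instances of nonresponse are independent. With one indicator per wave, the class contains every m-DAG in which all pairs of indicators are joined by arrows. With a single wave, it contains the canonical m-DAGs with their unmeasured common cause.

**Definition 2 (Dependence graph).** The *dependence graph* $H$ has nodes $1,\dots,K$. It has an edge $i\to j$, possibly with $i=j$, if the m-DAG contains a path

$$V_i\to M_{l_1}\leftrightarrow\cdots\leftrightarrow M_{l_a}\leftrightarrow M_{k_1}\to\cdots\to M_{k_e}=M_j,\qquad a\ge 0,\ e\ge 1, \tag{1}$$

in which the $l$'s belong to waves before that of $j$ and the $k$'s belong to the wave of $j$. When $a=0$, the path begins $V_i\to M_{k_1}$. A variable $V_j$ is *downstream of a cycle* if $j$ lies on a directed cycle of $H$ or can be reached from one. Loops count as cycles.

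The simplest instance of (1) is an arrow $V_i\to M_j$. We write $A_S$ for the set of nodes with an edge of $H$ into some member of $S$, and $M_{<t}$ for the indicators in waves before $t$.

### 3.2 Results for wave m-DAGs

**Theorem 1.** *Assume full positivity, and let $O$ be a set of incomplete variables.*

*(a) In any m-DAG, with any division into waves, $P(v_O,c)$ is recoverable if no member of $O$ is downstream of a cycle.*

*(b) In a wave m-DAG, $P(v_o)$ is not recoverable if $V_o$ is downstream of a cycle.*

*Thus, in a wave m-DAG, $P(v_O,c)$ is recoverable if and only if no member of $O$ is downstream of a cycle. In particular, the target law is recoverable if and only if $H$ is acyclic.*

Part (a) is constructive. Number the members of $O$ and their ancestors in $H$ as $1,\dots,N$, so that edges point from lower to higher numbers. Starting from $w_0=1$, and writing $t$ for the wave of $j$, put

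$$\pi_j=\frac{{\rm E}(w_{j-1}R_j\mid M_{<t},V_1,\dots,V_{j-1},C)}{{\rm E}(w_{j-1}\mid M_{<t},V_1,\dots,V_{j-1},C)},\qquad w_j=w_{j-1}\frac{R_j}{\pi_j}, \tag{2}$$

with $w_j=0$ whenever $w_{j-1}=0$. Then ${\rm E}\{f(V_O,C)\}={\rm E}\{w_Nf(V_O,C)\}$ for every $f$. Each step is a weighted regression among the records in which $V_1,\dots,V_{j-1}$ are observed. The order of the steps is given by $H$ and need not be the order of data collection.

With one indicator per wave and no unmeasured causes, the only obstructions are the sequences

$$V_{i_1}\to M_{i_2},\quad V_{i_2}\to M_{i_3},\quad\dots,\quad V_{i_r}\to M_{i_1}.$$

The case $r=1$ is self-censoring and the case $r=2$ is the criss-cross. To our knowledge, the obstructions with $r\ge3$ are new.

**Corollary 1.** *Assume full positivity in a wave m-DAG whose exposure is not downstream of a cycle, for example because it is complete. The ACE is recoverable if and only if neither the outcome nor any confounder is downstream of a cycle.*

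### 3.3 Recoverability without a formula

Removing the arrow $M_Z\to M_Y$ from m-DAG III gives m-DAG IV, which violates (W1). The cycle remains, but the conclusion changes.

**Theorem 2.** *Assume full positivity in m-DAG IV.*

*(a) The target law, and hence the ACE, is recoverable.*

*(b) Even when all three variables are binary, no differentiable function of the observed distribution equals ${\rm E}(Y\mid do(x))$ throughout the model.*

An expression built from probabilities of observed events by sums, products and ratios is differentiable at positive distributions. Derivations in the *do*-calculus, the algorithms cited in Section 1 and `dosearch` (Tikka et al., 2021) all produce such expressions. None of them is therefore complete for the target law. Recovery in m-DAG IV instead uses a linear equation whose solution need not be unique, and every solution gives the same answer.

### 3.4 Results for arbitrary m-DAGs

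For a set $D$ of indices, let ${\rm pa}(D)$ be the set of $i$ such that $V_i\to M_j$ for some $j\in D$. Let ${\rm An}(D)$ consist of $D$ and the indices of all indicators with a directed path to an indicator in $D$. Call $D$ *linked* if its indicators form a connected graph under $\leftrightarrow$. A single indicator is linked.

**Definition 3 (Trap).** A *trap* is a nonempty linked set $D$ such that $D\subseteq{\rm An}({\rm pa}(D))$.

**Theorem 3.** *Under complete-case positivity, the target law of any m-DAG is recoverable if and only if there is no trap. The same criterion holds under full positivity if every arrow $M_i\to M_j$ is accompanied by $M_i\leftrightarrow M_j$.*

The criterion can be checked in polynomial time. Split the indicators into linked components, delete from each component $D$ the members outside ${\rm An}({\rm pa}(D))$, and repeat until nothing changes. Members of a trap are never deleted, and any component that survives is a trap.

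## 4 Application to the example

In m-DAG I, the dependence graph is $Z\to X\to Y$, so the weights are computed in time order. In m-DAG II, they are computed in the order $Y,Z,X$:

1. Regress $R_Y$ on $(M_Z,M_X)$ to obtain $\pi_Y$.
2. Among records with $Y$ observed, regress $R_Z$ on $Y$ with weights $1/\pi_Y$ to obtain $\pi_Z$.
3. Among records with $Y$ and $Z$ observed, regress $R_X$ on $(Y,Z)$ with weights $1/(\pi_Y\pi_Z)$ to obtain $\pi_X$.

The ACE is then obtained by g-computation in the complete cases, weighted by $1/(\pi_Y\pi_Z\pi_X)$.

In m-DAG III, all three variables lie on a cycle, so none of their marginal distributions is recoverable. Theorem 2 covers m-DAG IV. Under complete-case positivity, $\{Z\}$ is a trap in m-DAGs II–IV, because $Y\to M_Z$ and $M_Y$ is a descendant of $M_Z$. Recoverability in m-DAGs II and IV therefore relies on some participants with missing baseline data providing their outcome.

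The canonical m-DAGs form a single wave when their unmeasured common cause is retained. In m-DAGs B and C, the exposure and the incomplete confounder each cause missingness in the other, which gives a cycle. Each of m-DAGs D–J has a loop. The target law is then recoverable only in m-DAG A.

## 5 Discussion

To our knowledge, Theorem 1 gives the first necessary and sufficient condition for recovering the target law, under full positivity, in a general class of m-DAGs that includes colluders. It also covers every marginal distribution. For any m-DAG without unmeasured causes, it shows that acyclicity of $H$, with one indicator per wave, is exactly the condition under which recoverability of the target law does not depend on omitting arrows between indicators.

### 5.1 Theoretical work

The weights (2) follow the interventionist approach of Shpitser et al. (2015), Bhattacharya et al. (2019) and Guo and Nabi (2026). Computing them in time order corresponds to the block-conditional model of Zhou et al. (2010), and computing them in reverse order corresponds to the permutation model of Robins (1997). The main new step is the converse. We construct, wave by wave, a positive model that conceals a change in the target law by passing it round a cycle. Lemma A.2, used in this construction, is related to results of Evans (2018) on latent variable models near the uniform distribution.

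The equation behind Theorem 2 resembles the bridge equations of proximal inference (Miao et al., 2018) and of self-censoring models (Díaz, 2026). Here the graph alone guarantees that it has a solution, and no rank or completeness assumption is needed. Kivva et al. (2026) showed incompleteness of the *do*-calculus for a different problem, data fusion.

The sufficiency proof for Theorem 3 uses the c-factors of Tian (2017). Without unmeasured causes, the criterion reduces to a sufficient condition in that paper. The necessity proof combines a parity construction, as in Shpitser and Pearl (2006), with deterministic dropout, whose harm to recoverability was shown by Tikka and Karvanen (2025).

### 5.2 Strengths and limitations

The criteria apply to any number of variables and allow unmeasured causes of missingness, but they do not settle the whole problem. Under full positivity, we have no complete criterion for graphs outside Definition 1 and Theorem 3. Theorem 2 shows that such a criterion would have to go beyond existing formulas.

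Our necessity results assume an unrestricted target law, and independences among substantive variables can restore recoverability. The counterexamples for Theorem 1 may need variables with many levels. Corollary 1 excludes exposures that are downstream of a cycle, for which the ACE can be recoverable even though the target law is not. We have not studied finite-sample performance.

### 5.3 Conclusion

In a study conducted in waves, recoverability of a distribution can be read from the dependence graph. Variables that are not downstream of a cycle can be analysed by sequential weighting. Inference about the distribution of any other variable requires further assumptions or sensitivity analysis.

## Appendix *(Proofs)*

### A.1. Notation and a conditional independence

A *sign* is a variable with values $\pm1$. We put $\sigma_j=2R_j-1$ and $\chi_S=\prod_{j\in S}\sigma_j$. The *kernel* of an indicator is its conditional distribution given its parents.

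**Lemma A.1.** *For every wave $t$ and every $S\subseteq T_t$,*

$$P(M_S\mid M_{<t},V,C)\ \text{ depends on } V \text{ only through } V_{A_S}. \tag{A1}$$

*Proof.* Suppose that a path from some $V_i$ with $i\notin A_S$ to $M_S$ is open given $(M_{<t},V_{A_S},C)$. Its last substantive node is followed by an arrow into an indicator, so it is not a collider. It is therefore some $V_{i'}$ with $i'\notin A_S$. Follow the path from there.

An indicator in a wave before $t$ must be a collider. The next node is then unmeasured, since a parent indicator would block the path. An indicator in wave $t$ or later cannot be a collider, since it has no descendant in the conditioning set. Once the path enters such an indicator, it is therefore directed, and so it stays in wave $t$.

Hence the path from $V_{i'}$ has the form (1), contradicting $i'\notin A_S$. The claim follows by d-separation. ∎

### A.2. Recoverability by weighting: Theorem 1(a)

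The members of $O$ and their ancestors induce an acyclic subgraph of $H$, so the numbering in Section 3.2 exists. Put $F_j=\{1,\dots,j\}$. For $j\in T_t$ with $j\le N$, define

$$\pi_j=\frac{P(R_{F_j\cap T_t}=1\mid M_{<t},V,C)}{P(R_{F_{j-1}\cap T_t}=1\mid M_{<t},V,C)},\qquad w_j=\prod_{i\le j}\frac{R_i}{\pi_i}.$$

We show that these agree with (2). By (A1), $\pi_j$ is a positive function of $(M_{<t},V_{F_{j-1}},C)$. The ratios telescope within each wave, so for every $j$ and every wave $t'$,

$${\rm E}\Big(\prod_{i\in F_j\cap T_{t'}}R_i/\pi_i\ \Big|\ M_{<t'},V,C\Big)=1.$$

Averaging over the waves from last to first gives ${\rm E}(w_j\mid V,C)=1$. Stopping at the wave $t$ of $j$ gives

$${\rm E}(w_{j-1}\mid M_{<t},V,C)=G,\qquad {\rm E}(w_{j-1}R_j\mid M_{<t},V,C)=G\pi_j,$$

where $G$ is the product of the factors of $w_{j-1}$ from waves before $t$.

Both $G$ and $\pi_j$ are functions of $(M_{<t},V_{F_{j-1}},C)$. Hence (2) holds wherever $G>0$, which includes every record with $w_{j-1}>0$. Since $w_{j-1}$ vanishes unless $V_{F_{j-1}}$ is observed, (2) determines $w_j$ from the observed distribution, by induction on $j$. Finally, ${\rm E}\{w_Nf(V_O,C)\}={\rm E}\{f(V_O,C)\}$, and the left side involves only observed values. ∎

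### A.3. Mechanisms generated by a wave m-DAG

**Lemma A.2.** *Fix a wave m-DAG and the levels of its variables. Every mechanism $P(m\mid v)$ that satisfies (A1) and is sufficiently close to the constant $2^{-K}$ is generated by the m-DAG.*

*Proof.* We build the waves in order, adding independent components to the unmeasured variables as needed. The required conditional law of wave $t$ is

$$2^{-|T_t|}\Big\{1+\sum_{\emptyset\ne S\subseteq T_t}\eta_S\chi_S\Big\},\qquad \eta_S={\rm E}(\chi_S\mid m_{<t},v).$$

By (A1), $\eta_S$ is a small function of $(m_{<t},v_{A_S})$. This law is therefore the average of a fixed number of laws of the form

$$2^{-|T_t|}\big\{1+\gamma\,1(m_{<t}=h)\,1(v_{A_S}=v^*)\,\chi_S\big\}, \tag{A2}$$

each with a small $\gamma$. A new component of the wave's common cause can select one of them at random. For a wave with one indicator, we simply average the kernels. It suffices to produce (A2) without changing the law of the earlier waves.

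*Step 1: carrying each variable to wave $t$.* For $i\in A_S$, choose a path (1) ending in $S$. Put $\zeta_0=1(v_i=v_i^*)$, and add independent uniform signs $\zeta_1,\dots,\zeta_a$ to the successive unmeasured variables on the path. For $\nu=1,\dots,a$, modify the kernel of $M_{l_\nu}$ by multiplying the probability of the value $h_{l_\nu}$ by $1+\alpha\zeta_{\nu-1}\zeta_\nu$, where $\alpha>0$ is small. The other value receives the remaining probability.

When the product of the modified kernels is expanded, every term involving a modification contains an unpaired sign. Averaging over the new signs therefore restores the previous product of kernels. At $m_{<t}=h$, that product has been multiplied by $\prod_\nu(1+\alpha\zeta_{\nu-1}\zeta_\nu)$. Moreover, $\Xi_i=\alpha^{-a}\zeta_a$ is a function of the parents of $M_{k_1}$ and satisfies

$${\rm E}_\zeta\Big\{\Xi_i\prod_{\nu}(1+\alpha\zeta_{\nu-1}\zeta_\nu)\Big\}=\zeta_0.$$

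These identities hold conditionally on all components introduced earlier. We can thus treat each $i\in A_S$ in turn, obtaining

$${\rm E}\Big\{1(M_{<t}=h)\prod_{i\in A_S}\Xi_i\ \Big|\ v\Big\}=1(v_{A_S}=v^*)\,P(M_{<t}=h\mid v). \tag{A3}$$

*Step 2: combining within the wave.* Let $Q$ consist of $S$ and its ancestors in $T_t$. For each $k\in Q\setminus S$, choose a child $k^+\in Q$. Let $\Xi^{(l)}$ be the product of those $\Xi_i$ whose paths enter the wave at $l$. Add to the common cause signs $(\xi_l)_{l\in Q}$ that are uniform subject to $\prod\xi_l=1$.

By (W1), every indicator in the wave has $M_{<t}$ among its parents. When $M_{<t}=h$, give $\sigma_l$, for $l\in Q$, the conditional mean

$$\theta_l\,\xi_l\,\Xi^{(l)}\prod_{k:\,k^+=l}\sigma_k,\qquad\text{where }\prod_l\theta_l=\gamma,\quad|\theta_l|=|\gamma|^{1/|Q|}.$$

In all other cases, use fair coins. On averaging the product of these kernels over $\xi$, only the empty term and the full term survive. At $M_{<t}=h$, the result is $2^{-|T_t|}(1+\gamma\chi_S\prod_i\Xi_i)$. By (A3), this yields (A2).

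The number of modifications depends only on the graph and the levels. Taking first $\alpha$ and then all the $\gamma$ small keeps every kernel within $[1/4,3/4]$, so all the steps are valid. ∎

### A.4. Non-recoverability downstream of a cycle: Theorem 1(b)

Relabel the variables so that the cycle is $0\to1\to\dots\to d\to0$, with $0$ in the earliest wave that the cycle meets. A loop has $d=0$. Choose a path $u_0\to\dots\to u_\tau=o$ in $H$ with only $u_0$ on the cycle, and call it the *tail*. If $o$ is on the cycle, then $\tau=0$.

*The substantive variables.* Each has a component called its *core*, and $B$ is the vector of all cores. A variable off the cycle equals its core. A variable on the cycle is a pair $V_s=(B_s,L_s)$. The pair $(B,L_d)$ has a positive law, to be chosen later.

For $s=d,\dots,1$, let $L_{s-1}$ be a *copy of strength* $\lambda\in(0,1)$ of $(B,L_s,\dots,L_d)$. This means that it equals that vector with probability $\lambda$, and is otherwise uniform over the vector's possible values. Call the resulting positive law $p$.

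*The indicators off the cycle.* Given the substantive variables, these are independent of one another and of the indicators on the cycle. If $\tau\ge1$, the cores on the tail are signs and

$$P(R_{u_a}=1\mid V,C)=(1+\beta B_{u_{a-1}})/2,\qquad 1\le a\le\tau,$$

for a small $\beta>0$. The remaining indicators off the cycle are fair coins.

Let $\mathcal E$ be the linear space of functions $b\mapsto{\rm E}(w\mid B=b)$, where $w$ is a function of the observed data on the variables off the cycle, including their indicators. It contains the constants.

**Lemma A.3.** *Let $g$ be a function of $V_d$, and put $\delta(b)=p(b)\,{\rm E}_p(g\mid B=b)$. Suppose that $\sum_b\delta(b)\phi(b)=0$ for every $\phi\in\mathcal E$. Then, for small $\epsilon$, the laws $p$ and $p_\epsilon=(1+\epsilon g)p$ are the target laws of two fully positive models with the same observed distribution.*

*Proof.* Since $1\in\mathcal E$, $p_\epsilon$ is a probability distribution. In the first model, the indicators on the cycle are fair coins. We construct their mechanism in the second model wave by wave.

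For $0\le s\le d$, let $\mathcal N_s$ be the space of functions of the substantive variables that sum to zero over $(L_0,\dots,L_{s-1})$. Thus $\mathcal N_0=\{0\}$. Let $\mathcal N_{d+1}$ be the space of all functions. These spaces increase with $s$.

A *history* $h$ lists the values of the indicators on the cycle in the waves treated so far. Let $s(h)$ be the smallest index that $h$ records as observed, or $d+1$ if there is none. Let $\mu_h^0$ and $\mu_h^\epsilon$ be the joint probabilities of the substantive variables and $h$ in the two models. We maintain

$$\mu_h^\epsilon-\mu_h^0\in\mathcal N_{s(h)},\qquad \mu_h^\epsilon\to\mu_h^0\ \text{ as }\epsilon\to0. \tag{A4}$$

This holds for the empty history. Given $h$, let $T$ be the set of members of the cycle in the next wave that contains any. For each $s\in T$, we choose a function $\rho_s$ tending to $1/2$ such that

$$\mu_h^\epsilon\rho_s-\tfrac12\mu_h^0\in\mathcal N_{\min\{s,s(h)\}}. \tag{A5}$$

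There are three cases.

- If $s>s(h)$, take $\rho_s=1/2$.
- If $s=0$, then $h$ is empty. Take $\rho_0=1/\{2(1+\epsilon g(V_d))\}$.
- If $1\le s<s(h)$, seek $\rho_s$ as a function of $L_{s-1}$. Then (A5) is a square linear system, with one equation for each value of $(B,L_s,\dots,L_d)$. At $\epsilon=0$, its matrix is, up to positive row factors, the transition matrix of the copy. This is invertible because $\lambda>0$, and the solution is $1/2$. For small $\epsilon$, there is therefore a solution tending to $1/2$.

Define the law of the indicators in $T$, given $h$ and the substantive variables, by

$$P(R_S=1)=q_S=2^{1-|S|}\rho_{\min S}\quad\text{for }\emptyset\ne S\subseteq T,\qquad q_\emptyset=1.$$

Inclusion–exclusion determines the probability of each pattern. These probabilities tend to $2^{-|T|}$, so they are positive for small $\epsilon$.

Let $h'$ extend $h$ by the pattern in which exactly the members of $S\subseteq T$ are observed. Then

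$$\mu_{h'}^\epsilon-\mu_{h'}^0=\sum_{S\subseteq S'\subseteq T}(-1)^{|S'\setminus S|}\big(\mu_h^\epsilon q_{S'}-2^{-|S'|}\mu_h^0\big).$$

Every term lies in $\mathcal N_{s(h')}$, by (A5) when $S'\ne\emptyset$ and by (A4) when $S'=\emptyset$. This completes the induction.

Each $q_S$ depends on $V$ only through the predecessor of $\min S$ on the cycle. Each indicator on the tail depends only on its predecessor on the tail. Both complete mechanisms therefore satisfy (A1). By Lemma A.2, they are generated by the m-DAG when $\beta$ and $\epsilon$ are small.

It remains to compare the observed distributions. Let $h$ be a complete history with $s(h)\le d$. Then $L_0,\dots,L_{s(h)-1}$ are unobserved, and by (A4) the models agree after summing over them. The indicators off the cycle depend only on $B$, so all observed probabilities for this history agree.

In the one remaining history, every variable on the cycle is missing. For all other histories, $\mu_h^\epsilon-\mu_h^0$ has zero margin on $B$. For this history, its margin on $B$ is therefore $p_\epsilon(b)-p(b)=\epsilon\delta(b)$. The probability of an observed event then changes by $\epsilon\sum_b\delta(b)\phi(b)$ for some $\phi\in\mathcal E$, which is zero. ∎

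**Lemma A.4.** *If $\phi\in\mathcal E$ does not depend on $B_{u_0},\dots,B_{u_{\tau-1}}$, then it does not depend on $B_{u_\tau}$.*

*Proof.* If $\tau=0$, no function in $\mathcal E$ depends on $B_{u_0}$. Otherwise, fix the cores off the tail and average over the fair coins. Let $\mathcal E_a$ be defined like $\mathcal E$, using only the observed data on $u_1,\dots,u_a$. Since the cores on the tail are signs, it suffices to show that $B_{u_a}\notin\mathcal E_a$ for every $a$. This holds for $a=0$, because $\mathcal E_0$ consists of the constants.

Suppose that $B_{u_a}={\rm E}(w\mid B)$ with $a\ge1$. Write $w=w'+R_{u_a}B_{u_a}w''$, where $w'$ does not involve $B_{u_a}$ and $w''$ uses only the data on $u_1,\dots,u_{a-1}$. Comparing coefficients of $B_{u_a}$ gives

$$1=\tfrac12(1+\beta B_{u_{a-1}})\,{\rm E}(w''\mid B).$$

Thus $\mathcal E_{a-1}$ contains a non-constant function of the sign $B_{u_{a-1}}$, and hence contains $B_{u_{a-1}}$. The claim follows by induction. ∎

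*Proof of Theorem 1(b).* Take the cores to be independent uniform signs, and let $L_d$ be a copy of $B$ of strength $1/2$. Its transition matrix is invertible, so every function $\delta$ arises from some $g(L_d)$.

By Lemma A.4, $B_o\notin\mathcal E$. Let $\delta$ be the residual of $B_o$ after orthogonal projection onto $\mathcal E$. Lemma A.3 gives two models with the same observed distribution, in which the means of $B_o$ differ by $\epsilon\sum_b\delta(b)b_o\ne0$. ∎

### A.5. Recoverability of the ACE: Corollary 1

Sufficiency follows from Theorem 1(a). For necessity, use the construction of A.4, with the exposure coded as a sign. By assumption, the exposure lies on neither the cycle nor the tail.

If the cycle contains the outcome or a confounder, take $o$ to be such a variable and $\tau=0$. Otherwise, end the tail at the first such variable it meets. If the outcome is on the cycle, give it the numerical value $B_Y+\lambda\iota(L_Y)$, where $\iota$ is injective with values in $(0,1)$.

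Let $\Delta(\lambda)$ be the derivative at $\epsilon=0$ of the ACE under $p_\epsilon$. It is continuous in $\lambda$ on $[0,1)$. At $\lambda=0$, the components $L_0,\dots,L_{d-1}$ are independent noise. In both cases below, the ACE then equals the ACE calculated from the cores. It suffices to find $g$, not depending on $\lambda$, that satisfies the condition of Lemma A.3 and has $\Delta(0)\ne0$. Taking first $\lambda>0$ and then $\epsilon>0$ small will complete the proof.

*Case 1: $V_d$ is not a confounder.* Let $L_d$ be a copy of $B$ of strength $1/2$, so that any $\delta$ is available. Let the cores be independent uniform signs, except that if $V_o$ is a confounder, $X$ has conditional probabilities $(2+xB_o)/4$. Since ${\rm E}(B_Y\mid X,Z)=0$ at $\lambda=0$, differentiation gives

$$\Delta(0)=\sum_b\delta(b)\phi(b),\qquad\phi(b)=x\,b_Y/P(x\mid z).$$

This function depends on $B_o$ but not on $B_{u_0},\dots,B_{u_{\tau-1}}$. By Lemma A.4, it is not in $\mathcal E$. Take $\delta$ to be its residual after projection onto $\mathcal E$.

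*Case 2: $V_d$ is a confounder.* Here $\tau=0$. Let $L_d$ be constant, and let $B_d=(z_1,z_2)$ be a pair of independent uniform signs. Let $B_Y$ be a sign, with

$$P(x\mid z_1,z_2)=(2+xz_1)/4,\qquad{\rm E}(B_Y\mid x,z_1,z_2)=(1+x)z_2/4.$$

Let all other cores be independent uniform signs, and take $g=z_2(1-2z_1)$. The mean of $g\,P(x,b_Y\mid z_1,z_2)$ is proportional to $(1+x)(1-x)=0$, so $\delta$ sums to zero over $B_d$. No function in $\mathcal E$ depends on $B_d$, so Lemma A.3 applies. The conditional causal effect is $z_2/2$, and hence $\Delta(0)={\rm E}(gz_2/2)=1/2$. ∎

### A.6. Recoverability in m-DAG IV: Theorem 2

Write $(V_1,V_2,V_3)=(Z,X,Y)$. For $j=2,3$, put

$$a_j(v_{j-1})=P(R_j=1\mid v_{j-1},R_{j-1}=1),\qquad b_j(v_{j-1})=P(R_j=1\mid v_{j-1},R_{j-1}=0).$$

*Part (a).* The functions $a_2$ and $a_3$ are observed conditional probabilities. Hence

$$\kappa(v)=P(v,R_1=1)=\frac{P(v,R=(1,1,1))}{a_2(v_1)a_3(v_2)}$$

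is recoverable. The target law is $\kappa(v)\{1+\omega(v_3)\}$, where $\omega(v_3)=P(R_1=0\mid v_3)/P(R_1=1\mid v_3)$. It remains to recover $\omega$.

Consider the following linear equation for a function $b^*$:

$$\sum_{v_2}\kappa(v)\,b^*(v_2)=e(v_1,v_3),\qquad\text{where }\ e(v_1,v_3)=\frac{P(v_1,v_3,R=(1,0,1))}{1-a_2(v_1)}.$$

Its coefficients are recoverable, and $b_3$ is one solution. For any solution $b^*$, the factorisation of the model gives

$$P(v_3,R=(0,0,1))=\omega(v_3)\sum_{v_1}\{1-b_2(v_1)\}\,e(v_1,v_3),$$

$$\sum_{v_2}\frac{b^*(v_2)}{a_3(v_2)}P(v_2,v_3,R=(0,1,1))=\omega(v_3)\sum_{v_1}b_2(v_1)\,e(v_1,v_3).$$

Adding these equations cancels the unknown $b_2$. Dividing by $\sum_{v_1}e(v_1,v_3)>0$ recovers $\omega$.

*Part (b).* Code the three variables as signs. For a function $f(v,m)$, let $[f]$ be the signed measure on the observed data obtained from $f/64$ by summing over the missing values.

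Suppose that a differentiable function of the observed distribution equals ${\rm E}(Y\mid do(x))$ throughout the model. Let $\Lambda$ be its derivative at $[1]$. For small $\epsilon,\beta,\gamma$, and for $f=v_1v_3$ or $f=v_1v_2v_3$, the law

$$\tfrac1{64}(1+\epsilon f)(1+\gamma m_1\sigma_2v_1)(1+\beta m_2\sigma_3v_2)$$

belongs to the model. At $\epsilon=0$, its observed distribution is $[1]$ for every $\beta$ and $\gamma$. Its target law does not involve $\beta$ or $\gamma$. By the chain rule,

$$\Lambda\big[f\,(1+\gamma m_1\sigma_2v_1)(1+\beta m_2\sigma_3v_2)\big]$$

is therefore constant in $(\beta,\gamma)$.

For $f=v_1v_3$, the coefficient of $\gamma$ gives $\Lambda[m_1\sigma_2v_3]=0$. For $f=v_1v_2v_3$, the coefficient of $\beta\gamma$ gives $\Lambda[m_1m_2\sigma_2\sigma_3v_3]=0$. Now $m_2\sigma_2=-m_2$, and a multiple of $v_3$ contributes only when $\sigma_3=1$. The second identity thus says that $\Lambda[m_1m_2v_3]=0$. Since $\sigma_2+2m_2=1$, we conclude that $\Lambda[m_1v_3]=0$.

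However, the law $(1+\epsilon m_1v_3)/64$ also belongs to the model, and under it ${\rm E}(Y\mid do(x))=\epsilon/2$. Hence $\Lambda[m_1v_3]=1/2$, a contradiction. ∎

### A.7. Recoverability in arbitrary m-DAGs: Theorem 3

*Sufficiency.* For a set $D$, define $q_D(v,c)$ as follows. Take the product over $j\in D$ of the kernels at $R_j=1$, set all parent indicators to "observed", and average over the unmeasured variables.

Then $q_D$ depends on $v$ only through $v_{{\rm pa}(D)}$, and it factorises over the linked components of $D$. Call $S$ *ancestral* if ${\rm An}(S)=S$. For such a set, $q_S=P(R_S=1\mid v,c)$. Complete-case positivity makes every $q_D$ positive.

Suppose that there is no trap. We prove the following by induction on $|D|$: if $D$ is a linked component of an ancestral set containing ${\rm pa}(D)$, then $q_D$ is recoverable.

Put $S={\rm An}(D\cup{\rm pa}(D))$, of which $D$ is still a linked component. The set $D\setminus{\rm An}({\rm pa}(D))$ is nonempty. Let $j$ be its last member in a topological order. Then $j$ has no proper descendant in $S$, so $S\setminus\{j\}$ is ancestral and contains ${\rm pa}(D)$. Consequently,

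$$\frac{q_D}{q_{D\setminus\{j\}}}=\frac{q_S}{q_{S\setminus\{j\}}}=P\big(R_j=1\mid R_{S\setminus\{j\}}=1,\,v_{{\rm pa}(D)},\,c\big),$$

which is an observed conditional probability. The induction hypothesis applies to each linked component of $D\setminus\{j\}$, within the ancestral set $S\setminus\{j\}$. This proves the claim.

Applying the claim to the set of all indicators recovers $P(M=0\mid v,c)$. Dividing $P(v,c,M=0)$ by it gives the target law.

*Necessity under complete-case positivity.* Let $D$ be a trap and put $I={\rm pa}(D)$. Let the substantive variables be signs, and put $U=\prod_{i\in I}V_i$. Assign each $i\in I$ to one of its children in $D$. Choose a spanning tree of $D$ under $\leftrightarrow$, and let the unmeasured variables supply an independent uniform sign for each of its edges.

Generate a provisional sign $\tilde\sigma_j$ for each indicator. For $j\notin D$, it is uniform. For $j\in D$, its conditional mean is $\theta_j$ times the product of the variables assigned to $j$ and the signs on the tree edges at $j$. Here $|\theta_j|<1$ and $\prod_j\theta_j=\epsilon\ne0$. Every nonempty proper subset of $D$ has a tree edge leaving it. Averaging over the edge signs therefore gives

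$$P(\tilde\sigma\mid v,c)=2^{-K}(1+\epsilon U\chi),\qquad\chi=\prod_{j\in D}\tilde\sigma_j.$$

Set $R_j=1$ exactly when $\tilde\sigma_j=1$ and all parent indicators of $M_j$ record "observed". Take the target law proportional to $1-\epsilon U$. Complete-case positivity holds, and the joint law of $(V,C,\tilde\sigma)$ is proportional to

$$1-\epsilon^2\chi+\epsilon U(\chi-1).$$

The last term is nonzero only if $\tilde\sigma_j=-1$ for some $j\in D$. In that case, $V_j$ and all variables whose indicators descend from $M_j$ are missing. Since $D\subseteq{\rm An}(I)$, these include a factor of $U$, so the term vanishes on summing over the missing values. The models with parameters $\epsilon$ and $-\epsilon$ thus have the same observed distribution but different target laws.

*Necessity under full positivity.* Suppose that every arrow between indicators is accompanied by $\leftrightarrow$. Let $D'$ consist of all indices on directed paths of indicators from $D$ to $I$, including paths of length zero. Then $D'$ contains $D$ and is linked. The set $S$ of its members with no child in $D'$ is nonempty and is contained in $I$.

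Repeat the construction on $D'$ with three changes:

1. Use $U=\prod_{i\in S}V_i$, assigning only the members of $S$ to children in $D$.
2. Let $\sigma_j=\tilde\sigma_j$.
3. For each $k\in D'\setminus S$, multiply the conditional mean of one of its children in $D'$ by $\sigma_k$.

The mechanism becomes $2^{-K}(1+\epsilon U\chi_S)$, which is positive. If $\chi_S=-1$, a factor of $U$ is missing. The same comparison of $\epsilon$ with $-\epsilon$ completes the proof. ∎

## References

Bhattacharya R, Nabi R, Shpitser I, Robins JM (2019). Identification in missing data models represented by directed acyclic graphs. *UAI*. arXiv:1907.00241.

Díaz I (2026). Longitudinal causal inference under informative missingness using the self-censoring model. arXiv:2610.09234.

Evans RJ (2018). Margins of discrete Bayesian networks. *Annals of Statistics* 46.

Guo A, Nabi R (2026). Weighting-based identification and estimation in graphical models of missing data. arXiv:2602.10969.

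Karvanen J (2026). Proving nonidentifiability in causal inference and missing data problems by extending elementary constructions. arXiv:2612.11242.

Kivva Y, Novik A, Kiyavash N (2026). On the incompleteness of do-calculus for universal identifiability. arXiv:2611.08916.

Miao W, Geng Z, Tchetgen Tchetgen EJ (2018). Identifying causal effects with proxy variables of an unmeasured confounder. *Biometrika* 105.

Mohan K, Pearl J (2014). Graphical models for recovering probabilistic and causal queries from missing data. *NeurIPS*.

Mohan K, Pearl J, Tian J (2013). Graphical models for inference with missing data. *NeurIPS*.

Moreno-Betancur M, Lee KJ, Leacy FP, White IR, Simpson JA, Carlin JB (2018). Canonical causal diagrams to guide the treatment of missing data in epidemiologic studies. *American Journal of Epidemiology* 187.

Nabi R, Bhattacharya R (2023). On testability and goodness of fit tests in missing data models. *UAI*. arXiv:2203.00132.

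Nabi R, Bhattacharya R, Shpitser I (2020). Full law identification in graphical models of missing data: completeness results. *ICML*. arXiv:2004.04872.

Nabi R, Bhattacharya R, Shpitser I, Robins JM (2022). Causal and counterfactual views of missing data models. arXiv:2210.05558.

Robins JM (1997). Non-response models for the analysis of non-monotone non-ignorable missing data. *Statistics in Medicine* 16.

Shpitser I, Mohan K, Pearl J (2015). Missing data as a causal and probabilistic problem. *UAI*.

Shpitser I, Pearl J (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *AAAI*.

Tian J (2017). Recoverability of joint distribution from missing data. arXiv:1611.04709.

Tikka S, Hyttinen A, Karvanen J (2021). Causal effect identification from multiple incomplete data sources: a general search-based approach. *Journal of Statistical Software* 99.

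Tikka S, Karvanen J (2025). Monotone missing data: a blessing and a curse. arXiv:2411.03848.

Zhang J, Dashti SG, Carlin JB, Lee KJ, Moreno-Betancur M (2023). Recoverability and estimation of causal effects under typical multivariable missingness mechanisms. arXiv:2301.06739.

Zhou Y, Little RJA, Kalbfleisch JD (2010). Block-conditional missing at random models for missing data. *Statistical Science* 25.
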